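\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}

\title{\bf Simplicial Nerve of an $\A_n$-category.}
\author{Claude}
\date{Autonomous unpublished manuscript}

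\begin{document}
\maketitle

\begin{abstract}
We extend the simplicial nerve to $\A_n$-categories over a commutative ring, for $4\le n\le\infty$. We prove that an $\A_n$-category with shifts is pretriangulated if and only if its nerve is a stable $(n-2)$-category, and that its $0$-th cohomology category is then triangulated. The case $n=\infty$ contains the theorems of G.Faonte and M.Ornaghi. For finite $n$, the triangulation was obtained by A.Rizzardo-M.Van den Bergh when $n\ge13$. Both of our bounds are optimal. The triangulation can fail to exist for $n=3$. For every finite $n\ge4$ and every field, there is a pretriangulated $\A_n$-category whose triangulated category is not the homotopy category of any stable $(n-1)$-category.
\end{abstract}

\tableofcontents

\section{Introduction}

In the work of J.D.Stasheff \cite{Sta}, homotopy associativity comes in stages. An $\A_n$-structure consists of operations with at most $n$ arguments, subject to the relations with at most $n$ arguments, and an $\A_\infty$-structure is a compatible system of these for all $n$. The version with several objects, due to K.Fukaya \cite{Fuk} for $n=\infty$, is the notion of $\A_n$-category. Finite values of $n$ appear whenever an $\A_\infty$-structure is built inductively and an obstruction is met.

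Higher categories come in stages too. An $m$-category is an $\infty$-category whose mapping spaces have no homotopy in degrees $\ge m$. B.Antieau \cite{Ant} proposed a theory of stable $m$-categories, lying between triangulated categories and the stable $\infty$-categories of J.Lurie \cite{HA}. G.Raptis \cite{Rap} introduced the higher weak pushouts in terms of which such a notion can be axiomatized.

The last stages of the two hierarchies are related by the simplicial nerve. G.Faonte \cite{Fao} defined it for $\A_\infty$-categories. He showed that, over a field, the nerve of a dg-category which is pretriangulated in the sense of A.I.Bondal-M.Kapranov \cite{BK} is a stable $\infty$-category with the same triangulated homotopy category. The purpose of this paper is to determine exactly how much stability is produced by a given amount of associativity.

In Section 2 we attach to an $\A_n$-category $\A$ over a commutative ring, with $4\le n\le\infty$, an $(n-2)$-category $N(\A)$ with homotopy category $H^0(\A)$. For $n=\infty$ it is the nerve of \cite{Fao}. We also compute the space of cocones on a finite diagram in $N(\A)$. In Section 3 we recall stable $m$-categories and the triangulation of their homotopy categories.

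In Section 4 we prove the main result, Theorem \ref{main}. If $\A$ has shifts, then
\[
\A\text{ is pretriangulated}\iff N(\A)\text{ is a stable $(n-2)$-category},
\]
and in this case the standard triangles make $H^0(\A)$ a triangulated category, identified with the homotopy category of $N(\A)$. For small $n$ twisted complexes do not form a category, even up to homotopy, so the usual arguments do not apply. They are replaced by Proposition \ref{key}, which shows that the relations with at most four arguments already force cofiber sequences and fiber sequences to coincide.

In Section 5 we show that neither number in the theorem can be improved. There is a pretriangulated $\A_3$-category whose $0$-th cohomology category, with its shift, has no triangulation. For every field and every finite $n\ge4$, there is a pretriangulated $\A_n$-category $\G$ such that $H^0(\G)$ is not the homotopy category of a stable $m$-category for any $m>n-2$, linear or not (Theorem \ref{sharp}). Hence both hierarchies are strict at every one of these stages, already at the level of triangulated categories.

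We close with a comparison with the literature. The theorem of \cite{Fao} was extended to pretriangulated $\A_\infty$-categories over a commutative ring by M.Ornaghi \cite{Orn}, and D.Joyce \cite{Joy} promotes the nerve to an $\infty$-functor with values in stable $\infty$-categories. A comparison up to Morita equivalence is due to L.Cohn \cite{Coh}. These works require the whole $\A_\infty$-structure.

Pretriangulated $\A_n$-categories were introduced, over a field and for $n\ge7$, by A.Rizzardo-M.Van den Bergh \cite{RV}. They prove that $H^0(\A)$ is triangulated for $n\ge13$ and ask whether this number can be reduced. The description of triangles by triple products goes back to A.Heller \cite{Hel}; see also \cite{RSV}. H.-J.Baues-F.Muro \cite{BM} and F.Muro \cite{Mur} deduce the octahedral axiom from the existence of a universal triple product in third cohomology. Their results are the closest antecedent of the case $n=4$ of our theorem, and over a field they already point to $4$ as the right bound for the triangulation.

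Triangulated categories without an enhancement are constructed in \cite{MSS,RV,Zha}. From \cite{RV} we take the idea of gluing along an $\A_n$-action of a field of rational functions. What is new in Section 5 is an example for which the exact level of enhancement can be computed, for each $n$ and in any characteristic. The obstruction used there is of the kind introduced by G.Cooke \cite{Coo} for homotopy actions of groups.

\section{The nerve construction for $\A_n$-categories}

\subsection{$\A_n$-categories}

Let $\mathbb K$ be a commutative ring and $3\le n\le\infty$. We use the operations $b_j$ of the bar construction \cite{Lef} and leave the suspension out of the notation. All morphisms are homogeneous, and we put $\ep(a)=(-1)^{\deg a-1}$.

\begin{defi}[$\A_n$-category]
An $\A_n$-category $\A$ consists of a set of objects, graded $\mathbb K$-modules $\A(x,y)$, and linear maps of degree $2-j$
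\[
b_j:\A(x_{j-1},x_j)\otimes\dots\otimes\A(x_0,x_1)\to\A(x_0,x_j),\qquad 1\le j\le n,
\]
such that, for every $j\le n$,
\begin{equation}\label{rel}
\sum_{r,s}\ep(a_1)\cdots\ep(a_r)\,b_{j-s+1}\big(a_1,\dots,a_r,b_s(a_{r+1},\dots,a_{r+s}),\dots,a_j\big)=0.
\end{equation}
We require strict units. These are elements $1_x$ of degree $0$ with $b_2(1,a)=a$, $b_2(a,1)=(-1)^{\deg a}a$ and $b_j(\dots,1,\dots)=0$ for $j\ne2$.
\end{defi}

The cohomology $H^*(\A)$ with respect to $b_1$ is a graded category, with composition induced by $aa'=(-1)^{\deg a}b_2(a,a')$. We use the same letter for a closed morphism and for its class.

The opposite $\A^{op}$ is defined by $b_j^{op}(a_j,\dots,a_1)=(-1)^{j-1}\kappa\, b_j(a_1,\dots,a_j)$, where $\kappa$ is the Koszul sign of the reversal for the degrees $\deg a_i-1$. We write $\A^\oplus$ for the $\A_n$-category whose objects are formal finite sums of objects of $\A$, including the empty sum $0$, and whose morphisms are matrices.

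\subsection{Simplicial nerve of an $\A_n$-category}

We first recall the nerve $N_{\A_\infty}(\B)$ of an $\A_\infty$-category $\B$. A $p$-simplex is a strictly unital $\A_\infty$-functor from the linearization of the poset $[p]$ to $\B$. It consists of objects $x_0,\dots,x_p$ and of elements $f_I\in\B^{1-k}(x_{i_0},x_{i_k})$, for $I=\{i_0<\dots<i_k\}$ with $k\ge1$, such that
\begin{equation}\label{simplex}
\sum b_r(f_{I_r},\dots,f_{I_1})=\sum_{0<j<k}(-1)^{k-1-j}f_{I\setminus i_j}.
\end{equation}
The first sum runs over the ways of cutting $I$ into consecutive pieces $I_1,\dots,I_r$ of at least two elements, each beginning where the previous one ends. This simplicial set is an $\infty$-category with homotopy category $H^0(\B)$ \cite{Fao,Orn}. The construction commutes with passing to opposites.

Let now $\A$ be an $\A_n$-category with $n\ge4$, and put $m=n-2$. Let $\tau_{\le0}\A(x,y)$ be the subcomplex spanned by the elements of negative degree and the closed elements of degree $0$. Let $\tau\A(x,y)$ be its quotient by the span $\mathcal I(x,y)$ of the elements of degree $\le -m$ and the boundaries of degree $1-m$. For $n=\infty$ we take $\mathcal I=0$.

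\begin{prop}
The operations of $\A$, together with $b_j=0$ for $j>n$, make $\tau\A$ an $\A_\infty$-category.
\end{prop}
\begin{proof}
The operations $b_j$ with $j\ge3$ have negative degree, and $b_2$ preserves closed elements. Hence $\tau_{\le0}\A$ is an $\A_n$-subcategory.

Clearly $b_1\mathcal I\subset\mathcal I$. If $j\ge2$ and one argument of $b_j$ lies in $\mathcal I$, the result has degree $\le-m$, with one exception: $j=2$, and the arguments are a boundary of degree $1-m$ and a closed element of degree $0$. In that case the result is a boundary. So $\tau\A$ is an $\A_n$-category. For $j>n$, the left hand side of (\ref{rel}) has degree at most $3-j\le-m$, and therefore vanishes in $\tau\A$.
\end{proof}

\begin{defi}[Simplicial nerve of an $\A_n$-category]
The nerve of $\A$ is the $\infty$-category $N(\A)=N_{\A_\infty}(\tau\A)$.
\end{defi}

Its homotopy category is $H^0(\A)$. For $n=\infty$ it equals $N_{\A_\infty}(\A)$, because all the $f_I$ lie in $\tau_{\le0}\A$.

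\subsection{Cocones and the Dold-Kan correspondence}

Let $\B$ be an $\A_\infty$-category, $J$ a finite poset, $\sigma=(x_i,f_I)$ a diagram $J\to N_{\A_\infty}(\B)$, and $w$ an object. The space of cocones $F(\sigma,w)$ is the fiber over $w$ of the left fibration $N_{\A_\infty}(\B)_{\sigma/}\to N_{\A_\infty}(\B)$.

Let $C(\sigma,w)$ be the complex of morphisms from $\sigma$ to the constant $\A_\infty$-functor $w$ \cite[Ch.~8]{Lef}. An element of degree $p$ is a family $a_I\in\B^{p-k}(x_{i_0},w)$, indexed by the chains $I=\{i_0<\dots<i_k\}$ of $J$ with $k\ge0$. The differential is
\begin{equation}\label{D}
(Da)_I=\sum b_r(a_{I_r},f_{I_{r-1}},\dots,f_{I_1})-\sum_{j=1}^k(-1)^j\ep(a_{I\setminus i_j})\,a_{I\setminus i_j}.
\end{equation}
Here $I$ is cut as in (\ref{simplex}), except that the last piece may be a single element. The identity $D^2=0$ follows from (\ref{rel}) and (\ref{simplex}).

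\begin{prop}\label{cocone}
$F(\sigma,w)$ is the simplicial $\mathbb K$-module associated to $\tau_{\le0}C(\sigma,w)$ by the Dold-Kan correspondence, compatibly with restriction to subposets. In particular, $\pi_iF(\sigma,w)=H^{-i}C(\sigma,w)$.
\end{prop}
\begin{proof}
A $q$-simplex is a diagram on the join $J\star[q]$ which is $\sigma$ on $J$ and constant on $[q]$. It is given by the elements $a_{I,S}=f_{I\cup S}$, where $I$ is a nonempty chain of $J$ and $S=\{s_0<\dots<s_l\}\subset[q]$ is nonempty. For fixed $S$ they form an element $a_S\in C^{-l}(\sigma,w)$.

Consider (\ref{simplex}) for $I\cup S$. A piece contained in $S$ contributes a unit or zero. So the only term with such a piece that survives is $b_2(1,a_{I,S\setminus s_l})=a_{I,S\setminus s_l}$. On the right hand side, omitting $i_j$ has sign $(-1)^{k+l-j}=(-1)^j\ep(a_{I\setminus i_j,S})$, and omitting $s_t$, for $t<l$, has sign $(-1)^{l-1-t}$. The equations therefore read $Da_S=0$ for $l=0$, and
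\[
Da_S=(-1)^{l-1}\sum_{t=0}^l(-1)^ta_{S\setminus s_t}\qquad\text{for }l>0.
\]
After rescaling $a_S$ by a sign depending only on $l$, this says that $S\mapsto a_S$ is a chain map from the normalized chains of $\Delta^q$ to $C(\sigma,w)$. The identification respects faces and degeneracies.
\end{proof}

\begin{cor}\label{maps}
For an $\A_n$-category $\A$, the group $\pi_i\Map_{N(\A)}(x,w)$ is $H^{-i}\A(x,w)$ for $0\le i<n-2$, and is zero for $i\ge n-2$. Precomposition with a morphism of $N(\A)$ corresponds to precomposition in $H^*(\A)$.
\end{cor}
\begin{proof}
Take $J=[0]$ for the first claim. For the second take $J=[1]$. By (\ref{D}), a closed element satisfies $a_0=a_1f_{01}$ in cohomology.
\end{proof}

\section{Stable $m$-categories}

\subsection{Weak pushouts and stability}

Let $2\le m\le\infty$. By an $m$-category we mean an $\infty$-category with $(m-1)$-truncated mapping spaces. A map of spaces is $t$-connected if, for all base points, it is bijective on $\pi_i$ for $i<t$ and surjective on $\pi_t$. We label the vertices of a square $Q$ as follows:
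\[
\begin{array}{ccc}x_0&\to&x_1\\ \downarrow&&\downarrow\\ x_2&\to&x_3\end{array}
\]
The next two definitions follow G.Raptis \cite{Rap}.

\begin{defi}[Weak pushout]
The square $Q$ is a weak pushout of order $t$ if, for every object $w$, the map
\begin{equation}\label{comp}
\Map(x_3,w)\to\Map(x_1,w)\times^h_{\Map(x_0,w)}\Map(x_2,w)
\end{equation}
is $t$-connected. Weak pullbacks of order $t$ are defined dually.
\end{defi}

\begin{defi}[Stable $m$-category]
An $m$-category $\C$ is stable if:
\begin{itemize}
\item it has a zero object, finite products and finite coproducts;
\item it has weak pushouts and weak pullbacks of order $m-1$;
\item a square is a weak pushout of order $m-1$ if and only if it is a weak pullback of order $m-1$.
\end{itemize}
Such squares will be called exact.
\end{defi}

For $m=\infty$ this is the notion of stable $\infty$-category \cite[1.1.3.4]{HA}. Exact squares have the following two properties.
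\begin{itemize}
\item[(E1)] If $Q$ is exact, any map from the span of $Q$ to the span of a square $Q'$ extends to a map $Q\to Q'$, whose component at $x_3$ is unique in $h\C$. If $Q'$ is exact and the map of spans is an equivalence, so is the extension. This holds because (\ref{comp}) is bijective on $\pi_0$.
\item[(E2)] The rectangle formed by two adjacent exact squares is exact. This holds because $t$-connected maps are stable under composition and homotopy base change.
\end{itemize}

\subsection{The triangulated homotopy category}

Let $\C$ be a stable $m$-category. Mapping spaces are pointed by the zero map. For an exact square $Q$, the Mayer-Vietoris sequence of the target of (\ref{comp}) gives a map
\[
\partial_Q:\pi_1\Map(x_0,w)\to h\C(x_3,w),
\]
natural in $Q$ and $w$. For each $x$ choose an exact square $Q_x$ with $x_0=x$ and $x_1=x_2=0$, and call its last vertex $\Sigma x$. By (E1), $\Sigma$ is a functor on $h\C$. The map $\Map(\Sigma x,w)\to\Omega\Map(x,w)$ is $(m-1)$-connected. Hence $\partial_{Q_x}$ is bijective, and by induction there are natural isomorphisms
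\begin{equation}\label{pi}
\pi_i\Map(x,w)\cong h\C(\Sigma^ix,w),\qquad 0\le i<m.
\end{equation}

A triangle of $h\C$ is distinguished if it is isomorphic to the triangle $x\xrightarrow{f}y\xrightarrow{g}z\xrightarrow{h}\Sigma x$ of a diagram
\begin{equation}\label{tri}
\begin{array}{ccccc}x&\to&y&\to&0\\ \downarrow&&\downarrow&&\downarrow\\ 0&\to&z&\to&\Sigma x\end{array}
\end{equation}
of two exact squares, the rectangle being identified with $Q_x$ by (E2) and (E1). The left square $Q$ maps to the rectangle, so $h$ is characterized by
\begin{equation}\label{conn}
h=\partial_Q\,\partial_{Q_x}^{-1}(1_{\Sigma x}).
\end{equation}

The following is the argument of \cite[1.1.2.14]{HA}; compare \cite{Rap,BM}. We go through it to make clear that $m=2$ suffices.

\begin{prop}\label{triang}
With these triangles, $h\C$ is a triangulated category.
\end{prop}
\begin{proof}
Since $Q_x$ is also a weak pullback, there are bijections
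\[
h\C(v,x)\to\pi_1\Map(v,\Sigma x)\leftarrow h\C(\Sigma v,\Sigma x),
\]
and they send $u$ and $\Sigma u$ to the same loop. So $\Sigma$ is fully faithful. It is essentially surjective because $0\to w\leftarrow0$ has a weak pullback. By (\ref{pi}) with $i=1$, the morphism sets are then groups, and composition is a homomorphism in each variable. Expanding $(1+1)(f+g)$ in two ways shows that these groups are abelian. Hence $h\C$ is additive.

Every morphism extends to a diagram (\ref{tri}), and for an identity we may take $z=0$. This is TR1. A commutative square of $h\C$ lifts to a map of arrows in $\C$, which extends to a map of diagrams (\ref{tri}) by applying (E1) twice. This is TR3.

For TR2 it is enough to rotate in one direction \cite[\S2]{May}. Attach to (\ref{tri}) an exact square on $0\leftarrow z\to\Sigma x$, with last vertex $v$. The two squares on the right, transposed, identify $v$ with $\Sigma y$ and show that $y\to z\to\Sigma x\to v$ is distinguished. The horizontal rectangle maps to the vertical one over $f$. Transposition exchanges the two zero vertices, so it reverses loops. Hence the map $\Sigma x\to v$ is $-\Sigma f$.

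For TR4, start from $x\to y\to z$ and add exact squares one at a time to obtain
\[
\begin{array}{ccccccccc}
x&\to&y&\to&z&\to&0&&\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&y/x&\to&z/x&\to&\Sigma x&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
&&0&\to&z/y&\to&\Sigma y&\to&\Sigma(y/x)
\end{array}
\]
All rectangles are exact by (E2). They give the distinguished triangles on $x\to y$, $y\to z$, $x\to z$ and $y/x\to z/x$. By (E1), the maps $\Sigma x\to\Sigma y\to\Sigma(y/x)$ are the suspensions of $x\to y\to y/x$. The commutativities of the octahedron are those of the diagram.
\end{proof}

\begin{rem}\label{aut}
Since $h\C$ is additive, finite products and coproducts agree in $\C$. The mapping spaces are therefore grouplike $H$-spaces, naturally in both variables. Let $B\Aut(x)$ be the component of $x$ in the maximal $\infty$-groupoid of $\C$. Its fundamental group is $\Aut_{h\C}(x)$. For $i\ge1$, translation by $1_x$ identifies $\pi_{i+1}B\Aut(x)$ with $\pi_i\Map(x,x)$, and the fundamental group acts by conjugation.
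\end{rem}

\section{Nerve of pretriangulated $\A_n$-categories}

Throughout this section $\A$ is an $\A_n$-category and $T=H^*(\A)$.

\subsection{Pretriangulated $\A_n$-categories}

A nullhomotopy of a composable pair $(g,f)$ of closed morphisms is an element $H$ with $b_1H+b_2(g,f)=0$. A short complex $E=(f,g,H)$ consists of closed morphisms $f:x\to y$ and $g:y\to z$, of any degrees, and a nullhomotopy $H$ of $(g,f)$. For an object $w$, consider the complex
\[
L_f(w)=\A(y,w)\oplus\A(x,w),\qquad d(a,c)=\big(b_1a,\ b_1c+b_2(a,f)\big),
\]
where $(a,c)$ has degree $\deg a=\deg c+1-\deg f$. It is the complex of morphisms from the twisted complex $\Cone(f)$ to $w$. By (\ref{rel}) for $j\le3$, the map
\[
\gamma:\A(z,w)\to L_f(w),\qquad\gamma(a)=\big(b_2(a,g),\ b_3(a,g,f)+b_2(a,H)\big)
\]
anticommutes with the differentials.

\begin{defi}[Exact short complex]
$E$ is right exact if $\gamma$ is a quasi-isomorphism for every $w$. It is left exact if the corresponding short complex of $\A^{op}$ is right exact. A cone of a closed morphism $f$ of degree $0$ is a right exact short complex $(f,g,H)$ with $\deg g=0$.
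\end{defi}

\begin{defi}[Pretriangulated $\A_n$-category]
We say that $\A$ has shifts if every object is the source of invertible morphisms of $T$ of degrees $1$ and $-1$. It is pretriangulated if it has shifts, $H^0(\A)$ has finite direct sums, and every closed morphism of degree $0$ has a cone.
\end{defi}

\begin{rem}
The definition involves only $b_1,b_2,b_3$. For $n=\infty$ it is the usual one, and it is satisfied by the dg-categories considered in \cite{Fao}. For $n\ge7$ it is implied by the definition of \cite{RV}, which asks that every twisted complex with two terms be isomorphic to an object of $\A$. Indeed, a closed morphism $\Cone(f)\to z$ is a pair $(g,H)$, and $\gamma$ is composition with it.
\end{rem}

Suppose $\A$ is pretriangulated. Choose invertible elements $s_x\in T^{-1}(x,x[1])$, and put $u[1]=s_{x'}us_x^{-1}$ for $u\in T^0(x,x')$. The standard triangle of a cone $(f,g,H)$ is
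\begin{equation}\label{std}
x\xrightarrow{f}y\xrightarrow{g}z\xrightarrow{h}x[1],\qquad\text{where }\gamma(h)=(0,s_x)\text{ in }H^0L_f(x[1]).
\end{equation}
Thus $h$ corresponds to the projection $\Cone(f)\to x[1]$. The opposite sign convention for $h$ gives an isomorphic structure.

\subsection{Massey products and exactness}

Let $p,q,r$ be composable closed morphisms, and let $P$ and $Q$ be nullhomotopies of $(p,q)$ and $(q,r)$. By (\ref{rel}) for $j\le3$, the element
\[
u=b_3(p,q,r)+b_2(P,r)+b_2(p,Q)
\]
is closed. We write $\langle p,q,r\rangle$ for its class, which depends on the chosen nullhomotopies. Passing to $\A^{op}$ changes it only by a sign.

For a short complex $E$ there is an exact sequence
\begin{equation}\label{ses}
0\to T(x,w)/T(y,w)f\to H^*L_f(w)\to\{a\in T(y,w)\mid af=0\}\to0.
\end{equation}
If $P$ is a nullhomotopy of $(a,g)$, then $\gamma(a)+d(P,0)$ represents $(0,\langle a,g,f\rangle)$. Hence $E$ is right exact if and only if, for every $w$:
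\begin{itemize}
\item[(R1)] the sequence $T(z,w)\to T(y,w)\to T(x,w)$ is exact;
\item[(R2)] $a\mapsto\langle a,g,f\rangle$ is a bijection $\{a\in T(z,w)\mid ag=0\}\to T(x,w)/T(y,w)f$.
\end{itemize}
Dually, $E$ is left exact if and only if, for every $w$:
\begin{itemize}
\item[(L1)] the sequence $T(w,x)\to T(w,y)\to T(w,z)$ is exact;
\item[(L2)] $\mu(a)=\langle g,f,a\rangle$ is a bijection $\{a\in T(w,x)\mid fa=0\}\to T(w,z)/gT(w,y)$.
\end{itemize}
In these brackets the nullhomotopy of $(g,f)$ is always $H$.

For the rest of the section we assume $n\ge4$. The classical juggling formulas then hold, with signs depending only on degrees.

\begin{lem}
Let $p,q,r,P,Q$ be as above, let $t$ be closed, and put $r'=b_2(r,t)$.
\begin{itemize}
\item[\rm(J1)] $Q'=\ep(q)\big(b_3(q,r,t)+b_2(Q,t)\big)$ is a nullhomotopy of $(q,r')$, and with this choice $\langle p,q,r\rangle t=\pm\langle p,q,r'\rangle$.
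\item[\rm(J2)] If $R$ is a nullhomotopy of $(r,t)$, then $\langle p,q,r\rangle t=\pm p\langle q,r,t\rangle$.
\end{itemize}
\end{lem}
\begin{proof}
The assertion on $Q'$ follows from (\ref{rel}) for $j\le3$. Put
\[
\Xi=b_4(p,q,r,t)+b_3(P,r,t)+b_3(p,Q,t).
\]
The relations for $(p,q,r,t)$, $(P,r,t)$ and $(p,Q,t)$ add up to
\[
-b_1\Xi=b_2(u,t)+\ep(p)\ep(q)\big(b_3(p,q,r')+b_2(P,r')+b_2(p,Q')\big),
\]
which is (J1). Adding the relations for $(p,q,R)$ and $(P,R)$ gives
\begin{align*}
-b_1\big(\Xi&+b_3(p,q,R)+b_2(P,R)\big)\\
&=b_2(u,t)+\ep(p)\,b_2\big(p,\ b_3(q,r,t)+b_2(Q,t)+b_2(q,R)\big),
\end{align*}
which is (J2).
\end{proof}

\begin{prop}\label{key}
For a short complex $E=(f,g,H)$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $E$ is left exact.
\item[\rm(ii)] $E$ is right exact.
\item[\rm(iii)] There are a closed $h:z\to x$ of degree $1-\deg f-\deg g$ and nullhomotopies of $(h,g)$ and $(f,h)$ such that
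\[
u_x=\langle h,g,f\rangle,\qquad u_y=\langle f,h,g\rangle,\qquad u_z=\langle g,f,h\rangle
\]
are invertible in $T$.
\end{itemize}
\end{prop}
\begin{proof}
Condition (iii) is self-dual, so it suffices to prove that it is equivalent to (i). Whenever $h$ and the two nullhomotopies are given, (J2) yields
\begin{equation}\label{cyc}
fu_x=\pm u_yf,\qquad gu_y=\pm u_zg,\qquad hu_z=\pm u_xh.
\end{equation}

Assume (i). By (L2) for $w=z$, there is $h$ with $fh=0$ and $\mu(h)=1_z$. Adding a closed element to the nullhomotopy of $(f,h)$, we arrange that $u_z=1_z$. By (J1), $\mu(ht)=\pm t$ for every $t\in T(w,z)$. As $\mu$ is bijective, $ht=0$ exactly when $t\in gT(w,y)$, and every $a$ with $fa=0$ has the form $ht$. Together with (L1), this shows that the periodic sequence
\begin{equation}\label{per}
\cdots\to T(w,x)\xrightarrow{f}T(w,y)\xrightarrow{g}T(w,z)\xrightarrow{h}T(w,x)\to\cdots
\end{equation}
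is exact.

In particular, we can choose a nullhomotopy of $(h,g)$. By (\ref{cyc}), $gu_y=\pm g$, so $u_y\mp1\in fT(y,x)$. Adding a closed element to the nullhomotopy of $(h,g)$, we arrange that $u_y=\pm1$. This does not affect $u_z$. Now $(u_x,u_y,u_z)$ is an endomorphism of (\ref{per}) up to signs. By the five lemma and the Yoneda lemma, $u_x$ is invertible.

Assume (iii). If $ga=0$, then $u_ya=\pm f\langle h,g,a\rangle$ by (J2). Hence $a=\pm fu_x^{-1}\langle h,g,a\rangle$ by (\ref{cyc}), which proves (L1). Condition (iii) is invariant under cyclic permutations of $f,g,h$, so all of (\ref{per}) is exact. Thus $t\mapsto ht$ is a bijection from the target of $\mu$ to its source. By (J1), $\mu(ht)=\pm u_zt$. By (\ref{cyc}), $u_z$ induces an automorphism of $T(w,z)/gT(w,y)$. This proves (L2).
\end{proof}

From now on we simply call such short complexes exact.

\begin{cor}\label{fiber}
If $\A$ is pretriangulated, every closed $g:y\to z$ of degree $0$ belongs to an exact short complex $(f,g,H)$ with $\deg f=0$.
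\end{cor}
\begin{proof}
Apply (iii) to a cone of $g$ and permute cyclically. We obtain an exact short complex $(f_1,g,H_1)$ with $\deg f_1=1$. Let $t$ be closed of degree $-1$, invertible in $T$, with target the source of $f_1$. Put $f=b_2(f_1,t)$, and let $H$ be the nullhomotopy given by (J1). Then (J1) shows that (R1) and (R2) pass to $(f,g,H)$.
\end{proof}

\subsection{Pretriangulated $\A_n$-categories give stable $(n-2)$-categories}

Put $m=n-2$. By (\ref{simplex}), a square $Q$ in $N(\A^\oplus)$ consists of closed morphisms $f_{0i},f_{i3},f_{03}$ of degree $0$ and elements $f_{0i3}$ of degree $-1$ such that
\[
b_1f_{0i3}+b_2(f_{i3},f_{0i})=f_{03},\qquad i=1,2.
\]
When $m=2$ the $f_{0i3}$ are given modulo boundaries, and we choose representatives. We associate to $Q$ the short complex $E_Q$ on $x_0\to x_1\oplus x_2\to x_3$ given by
\[
f=\begin{pmatrix}f_{01}\\-f_{02}\end{pmatrix},\qquad g=\begin{pmatrix}f_{13}&f_{23}\end{pmatrix},\qquad H=f_{013}-f_{023}.
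\]
Every short complex on these objects with $\deg f=\deg g=0$ arises in this way: take $f_{013}=H$, $f_{023}=0$ and $f_{03}=b_2(f_{23},f_{02})$.

\begin{prop}\label{squares}
Suppose that $\A$ has shifts. Then $Q$ is a weak pushout of order $m-1$ if and only if $E_Q$ is right exact. Dually, $Q$ is a weak pullback of order $m-1$ if and only if $E_Q$ is left exact.
\end{prop}
\begin{proof}
Let $\sigma$ be the span of $Q$. Write $L$, $L^{\le0}$ and $L^\tau$ for the complex $L_f(w)$ formed in $\A^\oplus$, $\tau_{\le0}\A^\oplus$ and $\tau\A^\oplus$ respectively. The map (\ref{comp}) is modelled by the restrictions
\[
F(x_3,w)\xleftarrow{\ \simeq\ }F(Q,w)\longrightarrow F(\sigma,w).
\]
By Proposition \ref{cocone} these are maps of simplicial modules, so it suffices to consider the base point $0$.

We first identify the induced map on homotopy groups. By (\ref{D}),
\[
\nu:C(\sigma,w)\to L^\tau,\qquad\nu(a)=(a_1,a_2,a_{01}-a_{02})
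\]
is a surjective chain map. Its kernel consists of the pairs $(a_0,\,a_{01}=a_{02})$ and is the cone of an isomorphism. So $\nu$ is a quasi-isomorphism. Let $a\in C(Q,w)$ be closed, and put $e=\ep(a_3)$. The components $i3$ and $0i3$ of $Da=0$ are
\begin{align*}
&b_1a_{i3}+b_2(a_3,f_{i3})+ea_i=0,\\
&b_1a_{0i3}+b_2(a_{i3},f_{0i})+b_3(a_3,f_{i3},f_{0i})+b_2(a_3,f_{0i3})+ea_{0i}-ea_{03}=0.
\end{align*}
Subtracting the second equation for $i=2$ from that for $i=1$, we find
\[
\gamma(a_3)+e\,\nu(a)=-d(a_{13},a_{23},a_{013}-a_{023}).
\]
Hence, on $\pi_i$, the map (\ref{comp}) is $(-1)^i\gamma:H^{-i}\tau\A^\oplus(x_3,w)\to H^{-i}L^\tau$.

Next we remove the truncation. By (\ref{ses}), $H^{-i}L$ is an extension of the kernel of composition with $f$ in degree $-i$ by its cokernel in degree $-i-1$. The same holds for $L^{\le0}$ and $L^\tau$. Therefore $H^{-i}L^{\le0}\to H^{-i}L$ is bijective for all $i\ge0$, while $H^{-i}L^{\le0}\to H^{-i}L^\tau$ is bijective for $0\le i\le m-2$ and surjective for $i=m-1$.

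It follows that (\ref{comp}) is $(m-1)$-connected if $E_Q$ is right exact. Conversely, suppose that (\ref{comp}) is $(m-1)$-connected for all $w$. Since $m\ge2$, the map $\gamma:H^0\A^\oplus(x_3,w)\to H^0L$ is bijective. So (R1) holds at $T^0(y,w)$, and (R2) holds for $\deg a=0$. Composing with invertible morphisms $w\to w'$ of arbitrary degree, and using (J1) in the opposite category, we obtain (R1) and (R2) in all degrees.

For the dual statement, the short complex of $Q^{op}$ differs from the opposite of $E_Q$ only by the automorphism $\mathrm{diag}(1,-1)$ of $x_1\oplus x_2$.
\end{proof}

\begin{cor}\label{inv}
Suppose that $\A$ has shifts and that $H^0(\A)$ has finite direct sums. Then $N(\A)\to N(\A^\oplus)$ is an equivalence. A closed morphism $f:x\to y$ of degree $0$ in $\A^\oplus$ has a cone if and only if $0\leftarrow x\to y$ has a weak pushout of order $m-1$, and the third object of the cone can then be chosen in $\A$. This condition depends only on the isomorphism class of $f$ as an arrow of $H^0(\A^\oplus)$.
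\end{cor}
\begin{proof}
The functor is essentially surjective, and it is fully faithful by Corollary \ref{maps}. The rest is Proposition \ref{squares} with $x_2=0$, since weak pushouts are invariant under equivalences of diagrams.
\end{proof}

\begin{thm}\label{main}
Let $4\le n\le\infty$, and let $\A$ be an $\A_n$-category with shifts over a commutative ring. Then $\A$ is pretriangulated if and only if $N(\A)$ is a stable $(n-2)$-category. In this case $H^0(\A)$, with the functor $[1]$ and the triangles isomorphic to standard ones, is a triangulated category, and it is equivalent to $hN(\A)$ as such.
\end{thm}
\begin{proof}
If $N(\A)$ is stable, then $H^0(\A)$ has finite direct sums, and cones exist by Corollary \ref{inv}.

Suppose that $\A$ is pretriangulated. By Corollary \ref{inv}, $\A^\oplus$ is pretriangulated and we may work in $N(\A^\oplus)$. By Corollary \ref{maps} this is an $m$-category, in which $0$ is a zero object and direct sums are products and coproducts.

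Given a span, a cone of $f:x_0\to x_1\oplus x_2$ has the form $E_Q$, and $Q$ is a weak pushout of order $m-1$ by Proposition \ref{squares}. Given a cospan, Corollary \ref{fiber} applied to $g:x_1\oplus x_2\to x_3$ produces a weak pullback in the same way. The two classes of squares coincide by Propositions \ref{squares} and \ref{key}. Hence the nerve is stable, and its homotopy category $H^0(\A)$ is triangulated by Proposition \ref{triang}.

It remains to identify the triangles. Let $Q$ be an exact square with span $\sigma$. The Mayer-Vietoris sequence defining $\partial_Q$ is that of
\[
0\to C(\sigma,w)\to C(f_{01},w)\oplus C(f_{02},w)\to C(x_0,w)\to0.
\]
By (\ref{D}), its boundary map followed by $\nu$ sends $c\in H^{-1}\A^\oplus(x_0,w)$ to $\pm(0,c)$, with a universal sign. Thus $\gamma(\partial_Qc)=\pm(0,c)$.

The square with vertices $x,0,0,x[1]$ and $H=s_x$ is exact, since for it $\gamma(a)=(0,b_2(a,s_x))$. We take it as $Q_x$. Then $\partial_{Q_x}(c)=\pm cs_x^{-1}$, and naturality in $x$ gives $\Sigma u=u[1]$. If $Q$ is exact with $x_2=0$, the morphism $h$ of (\ref{conn}) satisfies $\gamma(h)=(0,s_x)$, the two signs cancelling. This is (\ref{std}). So the distinguished triangles are exactly those isomorphic to standard ones.
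\end{proof}

\section{Optimality of the bounds}

In this section the base ring is a field $k$.

\subsection{Pretriangulated $\A_3$-categories}

\begin{ex}
Suppose $\operatorname{char}k\ne2$. Let $R$ be the commutative ring $k[e,t^{\pm1}]/(e^2)$, graded by $\deg e=0$ and $\deg t=1$. Let $\A$ have the natural numbers as objects and matrices over $R$ as morphisms. Writing $a'$ for the coefficient of $e$ in $a$, put
\[
b_1=0,\qquad b_2(a,c)=(-1)^{\deg a}ac,\qquad b_3(a,c,d)=t^{-1}a'c'd'.
\]
This is an $\A_3$-category with sums and shifts. Taking $s_x=t^{-1}$ makes $[1]$ the identity.

Changes of basis defined over $k$ respect the operations, and they bring any morphism of degree $0$ to the block form $f$ below. We put
\[
f=\begin{pmatrix}1+eA_{11}&eA_{12}&eA_{13}\\eA_{21}&e&0\\eA_{31}&0&0\end{pmatrix},\quad
g=\begin{pmatrix}0&e&0\\-eA_{31}&0&1\\0&0&0\end{pmatrix},\quad
H=\begin{pmatrix}0&0&0\\0&0&0\\0&0&t^{-1}\end{pmatrix}.
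\]
A row $(p,q,r)$ is killed by $f$ exactly when $qe=0$ and $p=-reA_{31}$. This gives (R1). The rows killed by $g$ are the $(ep,0,r)$ with $p$ defined over $k[t^{\pm1}]$, and their brackets are $t^{-1}(pA_{21},p,\pm r)$. The cokernel of $f$ has coordinates $(p,q,r)\mapsto(q\bmod e,\ r-peA_{13})$. In these coordinates the bracket is triangular with invertible diagonal, which gives (R2). So $\A$ is pretriangulated.

However, $H^0(\A)$ is the category of finitely generated free $k[e]/(e^2)$-modules. It is well known that this category has no triangulation with identity suspension (compare \cite{Hel,MSS}). Indeed, by the long exact sequence a distinguished triangle on $e$ would have the form $(e,\alpha e,\beta e)$ with $\alpha,\beta\in k^\times$. It would be isomorphic to its rotation $(\alpha e,\beta e,-e)$, because the first maps are isomorphic. But the product of the three coefficients is invariant under isomorphism, and $\alpha\beta\ne-\alpha\beta$.
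\end{ex}

\subsection{Gluing along an $\A_n$-functor}

Fix $4\le n<\infty$. Let $\B$ be the dg-category of bounded complexes of finitely generated projective modules over a $k$-algebra $\Lambda$, and let $X$ be an object of $\B$. Let $K$ be a field extension of $k$, and let $F:K\to\B(X,X)$ be a strictly unital $\A_n$-morphism. This means maps $F_1,\dots,F_n$ satisfying the equations of an $\A_\infty$-morphism with at most $n$ arguments.

Let $\V$ be the dg-category of finite dimensional complexes over $k$. Tensoring with $\V$ gives an $\A_n$-functor $F:\V\otimes K\to\B$ with $FV=V\otimes X$. We call a morphism of $\V\otimes K$ constant if it lies in $\V$. By unitality, $F_j$ vanishes for $j\ge2$ as soon as one argument is constant.

We define $\G$ as in \cite{RV}. An object is a triple $(V,Z,\phi)$, with $V\in\V$, $Z\in\B$, and $\phi:FV\to Z$ closed of degree $1$. A morphism to $(V',Z',\phi')$ is a triple
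\[
\xi=(\alpha,\beta,\eta)\in(\V\otimes K)(V,V')\oplus\B(Z,Z')\oplus\B(FV,Z').
\]
On the first two components the operations are those of $\V\otimes K$ and $\B$. The third component of $b_j(\xi_1,\dots,\xi_j)$ is
\begin{equation}\label{glue}
\begin{cases}
b_2(\phi',F_1\alpha_1)+b_1\eta_1+b_2(\beta_1,\phi),&j=1,\\
b_2(\phi',F_2(\alpha_1,\alpha_2))+b_2(\eta_1,F_1\alpha_2)+b_2(\beta_1,\eta_2),&j=2,\\
b_2(\phi',F_j(\alpha_1,\dots,\alpha_j))+b_2(\eta_1,F_{j-1}(\alpha_2,\dots,\alpha_j)),&3\le j\le n,
\end{cases}
\end{equation}
where $\phi'$ belongs to the target of $\xi_1$. A general gluing theorem, for large $n$, is proved in \cite{RV}. We need the following statement for every $n\ge4$.

\begin{prop}\label{gluing}
$\G$ is a pretriangulated $\A_n$-category, and $Z\mapsto(0,Z,0)$ is a fully faithful triangulated functor $H^0(\B)\to H^0(\G)$.
\end{prop}
\begin{proof}
Consider the third component of (\ref{rel}) with $j\le n$ arguments. The terms containing some $\beta_i$ cancel by the Leibniz rule and associativity in $\B$. By the same two identities, the others add up to $b_2(\phi',-)$ applied to the $j$-th equation of $F$, and $\pm b_2(\eta_1,-)$ applied to the $(j-1)$-st. So they vanish. The units are $(1,1,0)$.

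Let $\G_0\subset\G$ have all the objects, and the morphisms with $\alpha$ constant. It is the usual dg-gluing of $\V$ and $\B$ along the dg-functor $V\mapsto V\otimes X$. It has strict sums, shifts and cones, formed componentwise. Hence $\G$ has sums and shifts.

By (\ref{glue}), $b_3(\xi_1,\xi_2,\xi_3)=0$ whenever $\xi_2,\xi_3$ lie in $\G_0$. So $\G(-,w)$ is a dg-module over $\G_0$. For the strict cone $(f,g,H)$ of a morphism of $\G_0$, the map $\gamma(a)=(b_2(a,g),b_2(a,H))$ is therefore an isomorphism. Thus closed morphisms of degree $0$ in $\G_0$ have cones in $\G$. By Corollary \ref{inv}, it remains to show that any closed $\xi=(\alpha,\beta,\eta)$ of degree $0$ is isomorphic, as an arrow of $H^0(\G)$, to one of these.

Since $K$ is a field, $H^*(\alpha)$ has a matrix of zeros and ones in suitable $K$-bases. So there are a closed constant morphism $\alpha_1:V_1\to V_1'$ and homotopy equivalences $v:V_1\to V$, $v':V_1'\to V'$ in $\V\otimes K$ with $\alpha v\simeq v'\alpha_1$. The morphism
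\[
\tilde v=(v,1,0):(V_1,Z,\phi\circ F_1v)\to(V,Z,\phi)
\]
is closed. Postcomposition with it is the identity on the subcomplex of morphisms with zero first component, and a quasi-isomorphism on the quotient. So $\tilde v$ is invertible in $H^0(\G)$, and likewise $\tilde v'$. The first component of the class $\tilde v'^{-1}\xi\tilde v$ is the class of $\alpha_1$. The projection to the first component is a surjective chain map, so this class has a representative with first component $\alpha_1$. That representative lies in $\G_0$.

The last claim holds because $\B$ is a full subcategory of both $\G_0$ and $\G$, closed under the strict shifts and cones.
\end{proof}

\subsection{A triangulated category of level exactly $n-2$}

We now choose $\Lambda$, $K$, $X$ and $F$. Put $N=n+1$, $K=k(t_1,\dots,t_N)$ and $\theta_i=t_i\,\partial/\partial t_i$. Let $\Lambda$ be the finite dimensional $K$-algebra whose modules are the complexes of $K$-vector spaces $U^1\to\dots\to U^N$. Let $S_i$ be the simple module $K$ in position $i$, and let $P_i$ be its projective cover, so that $\Hom(P_i,U)=U^i$. There are resolutions
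\begin{equation}\label{res}
0\to P_N\to\dots\to P_{i+1}\to P_i\to S_i\to0.
\end{equation}
In particular $H^0(\B)$ is the bounded derived category of finitely generated modules, and we replace modules by resolutions without comment. The homology of complexes of $\Lambda$-modules is indexed homologically.

Let $M$ be the module with $M^i=K^2$ for all $i$, and with all maps given by $(u,v)\mapsto(v,0)$. The formula
\[
\rho(c)(u,v)=(cu+\theta_i(c)v,\ cv)\qquad\text{on }M^i
\]
defines a homomorphism of $k$-algebras $\rho:K\to\End_\Lambda(M)$. For $i=1,2$, the groups $\Ext^q(S_i,M)$ are the cohomology of $M^i\to\dots\to M^N$. So
\begin{equation}\label{ext}
\Ext^q(S_i,M)=\begin{cases}K,&q=0\text{ or }q=N-i,\\0,&\text{otherwise,}\end{cases}
\end{equation}
and $\rho(c)$ acts on these groups as the scalar $c$.

\begin{lem}\label{two}
Let $i\in\{1,2\}$ and $l=n-i$. Let $U$ be a complex whose only homology modules are $H_0U=S_i$ and $H_lU=M$. Then $\Hom(U[j],U)=0$ for $0<j\ne l$, and $\Hom(U[l],U)=\Hom(S_i,M)$. There is a unique homomorphism of $k$-algebras $K\to\End(U)$ for which $c$ acts as $c$ on $S_i$ and as $\rho(c)$ on $M$.
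\end{lem}
\begin{proof}
Use the triangle $M[l]\to U\to S_i\to M[l+1]$. Since modules have no negative extensions, $\Hom(U[j],U)=\Ext^{l-j}(S_i,M)$ for $j>0$. An endomorphism which is zero on homology factors through $\Ext^l(S_i,M)=0$. The pair $(c,\rho(c))$ lifts to $U$ because $\rho(c)$ acts as $c$ on $\Ext^{l+1}(S_i,M)$. The claims follow from (\ref{ext}).
\end{proof}

For $0\le j\le n-2$, let $Z_j$ be the complex $P_{j+2}\to\dots\to P_2$, with $P_2$ in degree $0$. The homology of $Z_{n-2}$ is $S_2$ in degree $0$ and $P_N$ in degree $n-2$. The line $0\oplus K\subset M^N$ is a direct summand of $M$ isomorphic to $P_N$, say $M=P_N\oplus M'$. Put
\[
Z=Z_{n-2}\oplus M'[n-2],\qquad X=\Cone(Z\to S_2\hookrightarrow P_1),
\]
and let $\phi:X\to Z$ be the projection of the cone, of degree $1$.

Lemma \ref{two} applies to $Z$ with $i=2$ and to $X$ with $i=1$, so $K$ acts on both. The map $Z\to P_1$ is equivariant for the scalar action on $P_1$. By TR3 the action of $c$ extends to an endomorphism of the triangle. Its component on $X$ induces $c$ and $\rho(c)$ on homology, so it is the action of $c$. Hence $\phi$ is equivariant up to homotopy.

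The action on $X$ lifts to a strictly unital $\A_n$-morphism $F:K\to\B(X,X)$. Take for $F_1$ any $k$-linear lift to closed morphisms with $F_1(1)=1$. Given $F_1,\dots,F_{j-1}$, the $j$-th equation prescribes $b_1F_j$ to be a certain linear map from $(K/k)^{\otimes j}$ to the closed elements of degree $2-j$. Its values are boundaries. For $j=2$ this is because the action is multiplicative. For $3\le j\le n$ it is because $\Hom(X[j-2],X)=0$. So $F_j$ exists.

Let $\G$ be the resulting pretriangulated $\A_n$-category, let $\mathcal T=H^0(\G)$, and let $Y=(k,Z,\phi)$.

\begin{lem}\label{Y}
The first component gives an isomorphism $\mathcal T(Y,Y)\cong K$, and the second component is then the action of $K$ on $Z$. We have $\mathcal T(Y[j],Y)=0$ for $0<j\ne n-2$, and $\mathcal T(Y[n-2],Y)\cong M^1$. On this group $K$ acts through $\rho$ on the left and by scalars on the right.
\end{lem}
\begin{proof}
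By (\ref{glue}), the kernel of the projection $\G(Y,Y)\to K$ is $\B(W,Z)$, where $W$ is $X\oplus Z$ with its differential twisted by $\phi$. By the definition of $X$, we have $W\simeq P_1$. So the cohomology of the kernel in degree $-j$ is $\Hom(P_1,H_jZ)$. This is $M^1$ for $j=n-2$, and zero otherwise because $\Hom(P_1,S_2)=0$. This computes the groups. The statement on the second component follows from the equivariance of $\phi$.

Let $(c,\beta,\eta)$ be closed of degree $0$. On the left, it acts on $\B(W,Z)$ by composition with $\beta$, hence by $\rho(c)$ on $M^1$. On the right, it acts by composition with the endomorphism of $W$ with components $F_1c,\beta,\eta$. This endomorphism induces $c$ on the quotient $H_0X=S_1$ of $H_0W=P_1$. As $\End(P_1)=K$, it is the scalar $c$.
\end{proof}

\begin{thm}\label{sharp}
Let $k$ be a field and $4\le n<\infty$. The $k$-linear triangulated category $\mathcal T=H^0(\G)$ is the homotopy category of the stable $(n-2)$-category $N(\G)$. It is not equivalent, as a triangulated category, to the homotopy category of a stable $m$-category for any $n-1\le m\le\infty$. In particular, it is not equivalent to $H^0$ of a pretriangulated $\A_{n+1}$-category over any commutative ring.
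\end{thm}
\begin{proof}
The first claim is Theorem \ref{main} applied to $\G$, and by the same theorem the last claim follows from the second. Suppose then that $\mathcal T=h\C$, where $\C$ is a stable $m$-category and $m\ge n-1$.

By (\ref{pi}), the finitely generated projective $\Lambda$-modules span a full subcategory $\mathcal P\subset\C$ with discrete mapping spaces. So $\mathcal P$ is equivalent to the ordinary category of these modules. The $\infty$-category of finite product preserving functors from $\mathcal P^{op}$ to spaces is the connective part of the derived $\infty$-category $D(\Lambda)$, by \cite[5.5.9.3]{HTT} and the Dold-Kan correspondence. Restricting representable functors to $\mathcal P$ thus gives a functor of $\infty$-categories
\[
\Phi:\C\to D(\Lambda),\qquad H_j\Phi(x)=\begin{cases}\mathcal T(\Lambda[j],x),&0\le j<m,\\0,&\text{otherwise.}\end{cases}
\]
Put $U=\Phi(Y)$. Since $\G(\Lambda,Y)=\B(\Lambda,Z)$, the morphism $(0,1,0):Z\to Y$ induces an equivalence $\Phi(Z)\simeq U$. The homology of $U$ is $S_2$ in degree $0$ and $M$ in degree $n-2$. An element $c\in K=\mathcal T(Y,Y)$ acts on these modules by $c$ and $\rho(c)$. Let
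\[
\zeta\in\Ext^{n-1}_\Lambda(S_2,M)
\]
be the Postnikov invariant of $U$. We show that $\zeta$ is both nonzero and zero.

\medskip\noindent\emph{Step 1: $\zeta\ne0$.}
For $1\le j\le n-2$, the distinguished triangle $P_{j+2}[j-1]\to Z_{j-1}\to Z_j$ comes from an exact square of $\C$ with a zero vertex. That square gives a map
\[
P_{j+2}[j-1]\simeq\Phi(P_{j+2}[j-1])\longrightarrow\operatorname{fib}\big(\Phi Z_{j-1}\to\Phi Z_j\big).
\]
As the square is a weak pullback of order $m-1$, this map is bijective on $H_i$ for $0\le i<m-1$ and surjective on $H_{m-1}$. The source has no homology in degrees $\ge m-1$. The target has none in degrees $\ge m$, and none in negative degrees because $H_0Z_{j-1}\to H_0Z_j$ is onto. So the map is an equivalence.

By induction from $\Phi Z_0=P_2$, we get $\Hom(\Phi Z_j,M[q])=0$ for $q>j$. If $\zeta$ were zero, the map $U\to S_2$ would have a section. Composing it with the projection $U\simeq\Phi Z\to\Phi Z_{n-2}$, which is bijective on $H_0$, would make $S_2$ a retract of $\Phi Z_{n-2}$. Then $\Ext^{n-1}(S_2,M)=0$, contradicting (\ref{ext}).

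\medskip\noindent\emph{Step 2: the group $\Gamma=\langle t_2,\dots,t_N\rangle\subset K^\times$ acts coherently on $U$.}
By Remark \ref{aut}, (\ref{pi}) and Lemma \ref{Y}, the space $B\Aut(Y)$ has exactly two nonzero homotopy groups, $\pi_1=K^\times$ and $\pi_{n-1}=M^1$. The element $t_i$ acts on $M^1$ by $\rho(t_i)t_i^{-1}$. This is the identity for $i\ge2$, and it is $(u,v)\mapsto(u+v,v)$ for $i=1$.

Give the torus $(S^1)^N$ its product cell structure, and map the $i$-th circle to $B\Aut(Y)$ by $t_i$. This map extends to the $(n-1)$-skeleton, because the $t_i$ commute and $\pi_j=0$ for $2\le j\le n-2$. Let $o_i\in M^1$ be the obstruction to extending it over the $n$-cell which omits the $i$-th circle. The obstruction cochain is a cocycle with local coefficients. Evaluating its coboundary on the cell of dimension $N=n+1$ gives
\[
0=\sum_{i=1}^N\pm(t_i-1)o_i=\pm(t_1-1)o_1.
\]
Hence $o_1$ lies in $K\oplus0=(t_1-1)M^1$.

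By Lemma \ref{two}, $\pi_{n-1}B\Aut(U)=\Hom(S_2,M)$. The group $K^\times$ acts trivially on it, since $\rho(c)$ acts there as $c$. The homomorphism induced by $\Phi$ on $\pi_{n-1}$ is equivariant, so it kills $(t_1-1)M^1$, and in particular $o_1$. The composite map to $B\Aut(U)$ therefore extends over the subtorus $B\Gamma=(S^1)^n$ which omits the first circle.

In other words, $U$ lifts to an object of $\operatorname{Fun}(B\Gamma,D(\Lambda))\simeq D(\Lambda[\Gamma])$. The homology modules of the lift are $S_2$, with $\Gamma$ acting by scalars, and $M$, with $\Gamma$ acting through $\rho$. Consequently $\zeta$ is in the image of the restriction map
\begin{equation}\label{restr}
\Ext^{n-1}_{\Lambda[\Gamma]}(S_2,M)\to\Ext^{n-1}_\Lambda(S_2,M)=K.
\end{equation}

\medskip\noindent\emph{Step 3: the map \textup{(\ref{restr})} is zero.}
The resolution (\ref{res}) is equivariant for the scalar action of $\Gamma$. So the source of (\ref{restr}) is the hypercohomology group $H^{n-1}(\Gamma,M^\bullet)$. Here $M^\bullet$ is the complex $M^2\to\dots\to M^N$ in cohomological degrees $0,\dots,n-1$, and $t_j$ acts on $M^i$ by $(u,v)\mapsto(u+\delta_{ij}v,v)$.

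Thus $M^i$ is the extension of the trivial module $K$ by itself with class $\chi_i\in H^1(\Gamma,K)$, where $\chi_i(t_j)=\delta_{ij}$. The exact sequence
\[
0\to K\to M^2\to\dots\to M^N\to K\to0
\]
is the splice of these $n$ extensions. We obtain an exact sequence
\[
H^{n-1}(\Gamma,M^\bullet)\longrightarrow H^0(\Gamma,K)\xrightarrow{\ \pm\chi_2\cdots\chi_N\ }H^n(\Gamma,K),
\]
whose first map is (\ref{restr}). Since $\Gamma\cong\mathbb Z^n$, the ring $H^*(\Gamma,K)$ is the exterior algebra on $\chi_2,\dots,\chi_N$. So the second map is injective and the first is zero.

\medskip
Steps 2 and 3 give $\zeta=0$, contradicting Step 1.
\end{proof}

\end{document}
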